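\documentclass[12pt,a4paper]{amsart}
\usepackage[top=35mm, bottom=35mm, left=30mm, right=30mm]{geometry}
\usepackage{mathptmx,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\ep}{\varepsilon}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\fM}{\mathfrak{M}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\supp}{supp}

\begin{document}
\title{On Banach proximality, strong proximality and positive entropy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
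Let a countable group $G$ act on a compact metric space. Two points are Banach proximal if, for each $\ep>0$, their orbits are $\ep$-close on a set of times of Banach density one. Li and Tu proved that a continuous map is strongly proximal exactly when all its pairs are Banach proximal, and they found Cantor Banach scrambled sets for the full shift and for chaotic interval maps. We show that their characterization holds for the minimal actions of every countable group, and that it holds for all actions of $G$ if and only if $G$ is amenable. We then show that positive topological entropy implies the existence of a Cantor Banach scrambled set, both for continuous maps and for actions of infinite amenable groups. For an ergodic measure of positive entropy, such a set passes through almost every point, and one can be found inside every set of positive measure. No rate can be prescribed for the convergence of the density to one.
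\end{abstract}
\maketitle

\section{Introduction}
By a \emph{$G$-system} $(X,G)$ we mean an action of a countable group $G$ by homeomorphisms of a non-empty compact metric space $(X,d)$. We also consider systems $(X,T)$ given by one continuous map.

A pair $(x,y)\in X^2$ is \emph{Banach proximal} if the set of times at which the two orbits are $\ep$-close has Banach density one for each $\ep>0$. A system is \emph{strongly proximal} if the induced system on probability measures is proximal. Li and Tu \cite[Theorem~5.2]{LT} proved that $(X,T)$ is strongly proximal if and only if all its pairs are Banach proximal. A related characterization by mean proximality is given in \cite{GJ}. For amenable groups, Hauser \cite{Ha} showed that the Banach proximal factor maps are the topo-isomorphic ones, and the theorem of Li and Tu for these groups follows by taking the factor to be a point. These results rest on invariant measures. They say nothing about the minimal strongly proximal systems, that is, the boundaries in the sense of Furstenberg, which are non-trivial only for non-amenable groups \cite{G76}.

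A set is \emph{Banach scrambled} if any two of its distinct points are Banach proximal and not asymptotic. In \cite[Section~6]{LT}, Cantor Banach scrambled sets are obtained for the full shift, for weakly mixing spacing shifts and for Li--Yorke chaotic interval maps, in particular for interval maps of positive entropy. The weaker syndetically scrambled sets are constructed in \cite{M11,MP13} for interval maps, topologically Anosov maps and several classes of subshifts.

For general systems of positive entropy the following is known. They are Li--Yorke chaotic \cite{BGKM,KL07,KL13}, also in the mean \cite{D14} and along any prescribed sequence of times \cite{HLY,Liu}. For maps they have asymptotic pairs \cite{BHR}, although pairs asymptotic in both directions of time need not exist \cite{LS}. The closest result to ours is that every set of full measure contains a non-trivial mean asymptotic pair, that is, a pair which is close on a set of ordinary density one. It is due to Ornstein and Weiss \cite{OW} for finite entropy and to Hochman \cite{Ho} for infinite entropy. As far as we know, it has been open whether positive entropy forces even one syndetically scrambled pair. One difficulty is that the non-diagonal Banach proximal pairs form a null set for every invariant measure on $X^2$.

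In this paper we strengthen both the characterization and the existence theorems of \cite{LT}. Section~2 fixes the notation. In Section~3 we prove that a minimal system of an arbitrary countable group is strongly proximal if and only if all its pairs are Banach proximal, and that minimality can be dropped precisely for the amenable groups (Theorem~\ref{thm:sp}). Section~4 contains our main tool on entropy: one can reveal the name of a point outside a uniformly sparse set of times and give away almost nothing about the remaining times. In Section~5 we iterate this to construct chaotic measures carried by Banach proximal cells. In Section~6 we deduce that every continuous map, and every action of an infinite amenable group, with positive topological entropy has a Cantor Banach scrambled set (Theorem~\ref{thm:main} and Corollary~\ref{cor:top}). The diameter of this whole set is small with Banach density one. Such a set can be chosen through almost every point, or inside any set of positive measure. We end with examples showing that Banach density one cannot be improved by any fixed rate.

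\section{Preliminaries}
In this section we collect the definitions and the standard results that are used later.

\subsection{The density of subsets of a group}
Let $M_f(G)$ be the set of finitely supported probability measures on $G$. The \emph{upper Banach density} of $J\subset G$ is
\[BD^*(J)=\inf_{m\in M_f(G)}\ \sup_{t\in G}\ m(\{g\in G:\ gt\in J\}).\]
This is a one-sided Solecki density, see \cite{So,Ba}. A set has \emph{Banach density one} if its complement has upper Banach density zero.

If $G$ is amenable and $(F_n)$ is a left F{\o}lner sequence, then
\[BD^*(J)=\lim_{n\to\infty}\ \sup_{t\in G}\frac{\#(J\cap F_nt)}{\#F_n}.\]
For one inequality take $m$ uniform on $F_n$. For the other, average $m(\{g:gft\in J\})$ over $f\in F_n$. So for amenable groups, and in particular for $\Z$, we have the usual notion, and $BD^*$ is subadditive.

A set $\Gamma\subset G$ is \emph{thick} if it contains a translate $Ft$ of every finite set $F$. If $G$ is infinite, a thick set remains thick after finitely many elements are removed.

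\subsection{Topological dynamics}
A $G$-system is \emph{minimal} if every orbit is dense, and \emph{weakly mixing} if the diagonal action on $X^2$ is topologically transitive. In the latter case the pairs with dense orbit are residual in $X^2$. The system is \emph{proximal} if $\inf_g d(gx,gy)=0$ for all $x,y\in X$.

Let $M(X)$ be the space of Borel probability measures on $X$. Its weak$^*$ topology is given by the metric
\[\rho(\nu,\nu')=\sup\Bigl\{\Bigl|\int f\,d\nu-\int f\,d\nu'\Bigr|:\ |f|\le 1,\ f\text{ is $1$-Lipschitz}\Bigr\}.\]
If the atoms of a finite Borel partition $\alpha$ have diameter at most $r$, then
\begin{equation}\label{eq:rho}
\rho(\nu,\nu')\le 2r+\sum_{A\in\alpha}|\nu(A)-\nu'(A)|.
\end{equation}
The system $(X,G)$ is \emph{strongly proximal} if $(M(X),G)$ is proximal. Then the orbit closure of every measure contains a point mass.

A \emph{Mycielski set} is a countable union of Cantor sets.

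\begin{thm}[\cite{My}]\label{thm:myc}
Let $Y$ be a non-empty Polish space without isolated points, and let $R_n$ be a dense $G_\delta$ subset of $Y^n$ for each $n\in\N$. Then $Y$ has a dense Mycielski subset $S$ such that $(y_1,\dotsc,y_n)\in R_n$ for all $n$ and all pairwise distinct $y_1,\dotsc,y_n\in S$.
\end{thm}

\subsection{Banach proximal pairs}
A set $K\subset X$ is \emph{uniformly Banach proximal} if $\{g:\diam(gK)<\ep\}$ has Banach density one for every $\ep>0$. A pair $(x,y)$ is \emph{Banach proximal} if $\{x,y\}$ has this property. We write $BP(X,G)$ for the set of these pairs. For amenable $G$ it is an equivalence relation, by the subadditivity of $BD^*$.

For $m\in M_f(G)$ put $d_m(x,y)=\sum_g m(g)d(gx,gy)$.

\begin{lem}\label{lem:dm}
A pair is Banach proximal if and only if for every $\ep>0$ there is $m\in M_f(G)$ such that $d_m\le\ep$ on the orbit closure of the pair.
\end{lem}
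\begin{proof}
If $m(\{g:d(gtx,gty)\ge\ep\})<\ep$ for all $t$, then $d_m\le\ep(1+\diam X)$ on the orbit of $(x,y)$, and hence on its closure. Conversely, $m(\{g:d(gtx,gty)\ge r\})\le d_m(tx,ty)/r$ for every $r>0$.
\end{proof}

Let $\Gamma\subset G$ be infinite and let $\delta>0$. A set $S$ is \emph{Banach $\delta$-scrambled along $\Gamma$} if $S^2\subset BP(X,G)$ and
\[\limsup_{g\to\infty,\ g\in\Gamma}d(gx,gy)\ge\delta\qquad\text{for all distinct }x,y\in S.\]
Here $g\to\infty$ means that $g$ leaves every finite set. We omit $\Gamma$ when $\Gamma=G$. For a continuous map we use the same terms, with times and Banach density taken in $\Z_+$ as in \cite{LT}.

\subsection{Conditional entropy}
Let $G$ be infinite and amenable, with identity $e$. A \emph{measure-preserving system} is a standard probability space $(\Omega,P)$ with a measure-preserving action of $G$. A \emph{factor} is an invariant sub-$\sigma$-algebra, taken modulo null sets. All partitions are finite and measurable. For $S\subset G$ put $\alpha^S=\bigvee_{g\in S}g^{-1}\alpha$. The entropy of $\alpha$ relative to a factor $\cF$ is
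\[h(\alpha|\cF)=\lim_{n\to\infty}\frac{H(\alpha^{F_n}|\cF)}{\#F_n}.\]
We use the infimum rule \cite{DFR} and the addition formula \cite{WZ,GTW}:
\begin{gather}
h(\alpha|\cF)=\inf\Bigl\{\frac{H(\alpha^E|\cF)}{\#E}:\ E\subset G\text{ finite and non-empty}\Bigr\},\label{eq:inf}\\
h(\alpha\vee\beta|\cF)=h(\beta|\cF)+h(\alpha|\cF\vee\beta^G).\label{eq:add}
\end{gather}
In particular $h(\alpha|\cF)\le h(\beta|\cF)$ if $\alpha$ is $\cF\vee\beta^G$-measurable. The chain rule for $H(\alpha^E|\cF)$ gives
\begin{equation}\label{eq:two}
H(\alpha|\cF\vee\alpha^{G\setminus\{e\}})\le h(\alpha|\cF)\le H(\alpha|\cF).
\end{equation}

The sets $A$ with $h(\{A,A^c\}|\cF)=0$ form a factor $\Pi(\cF)\supset\cF$, the \emph{Pinsker factor relative to $\cF$}. It satisfies
\begin{equation}\label{eq:pi}
h(\alpha|\Pi(\cF))=h(\alpha|\cF).
\end{equation}
Indeed, let partitions $\beta_n$ increase to $\Pi(\cF)$. Then $h(\alpha|\cF\vee\beta_n^G)=h(\alpha|\cF)$ by \eqref{eq:add}, and \eqref{eq:inf} allows us to pass to the limit. We call $\cF$ \emph{saturated} if $\Pi(\cF)=\cF$. By \eqref{eq:pi}, $\Pi(\cF)$ is always saturated. For trivial $\cF$ it is the usual Pinsker factor.

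Finally, for $\sigma$-algebras $\cA\subset\cA'$, Pinsker's inequality gives
\begin{equation}\label{eq:pinsker}
\int\sum_{A\in\alpha}\bigl|P(A|\cA')-P(A|\cA)\bigr|\,dP\le\sqrt{2\bigl(H(\alpha|\cA)-H(\alpha|\cA')\bigr)}.
\end{equation}

\section{Proximality on the space of measures}
In this section $G$ is an arbitrary countable group. We determine how far \cite[Theorem~5.2]{LT} extends.

\begin{thm}\label{thm:sp}
Let $G$ be a countable group.
\begin{enumerate}
\item If $(X,G)$ is strongly proximal, then $BP(X,G)=X^2$.
\item A minimal system $(X,G)$ is strongly proximal if and only if $BP(X,G)=X^2$.
\item A weakly mixing system $(X,G)$ is strongly proximal if and only if $BP(X,G)$ is of second category in $X^2$.
\item The group $G$ is amenable if and only if every $G$-system with $BP(X,G)=X^2$ is strongly proximal.
\end{enumerate}
\end{thm}

We prepare the proof with two lemmas and an example. The first lemma is a standard minimax argument, and it takes the place of invariant measures.

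\begin{lem}\label{lem:minimax}
Let $(Y,G)$ be a $G$-system and let $\varphi\in C(Y)$ satisfy $\inf_g\int\varphi\circ g\,d\lambda=0$ for every $\lambda\in M(Y)$. Then for every $\ep>0$ there is $m\in M_f(G)$ with $\sum_gm(g)\varphi(gy)<\ep$ for all $y\in Y$.
\end{lem}
\begin{proof}
Otherwise the convex hull of $\{\varphi\circ g:g\in G\}$ misses the open convex set $O=\{f\in C(Y):\max f<\ep\}$. By the Hahn--Banach theorem there is a non-zero signed measure $\lambda$ with $\int f\,d\lambda\le\int\varphi\circ g\,d\lambda$ for all $f\in O$ and $g\in G$. As $\lambda$ is bounded above on $O$, it is positive, and we may assume that $\lambda\in M(Y)$. Then $\int\varphi\circ g\,d\lambda\ge\ep$ for all $g$, a contradiction.
\end{proof}

\begin{lem}\label{lem:uniform}
A $G$-system $(X,G)$ is strongly proximal if and only if for every $\ep>0$ there is $m\in M_f(G)$ with $d_m\le\ep$ on $X^2$.
\end{lem}
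\begin{proof}
Suppose that the system is strongly proximal. Let $\lambda\in M(X^2)$ and let $\nu$ be the average of its two marginals. Choose $g_i$ such that $g_i\nu$ tends to a point mass. Then $\int d(g_ix,g_iy)\,d\lambda\to0$, so Lemma~\ref{lem:minimax} applies to $\varphi=d$.

Conversely, let $d_m\le\ep$ and $\nu,\nu'\in M(X)$. Some $g$ satisfies $\int d(gx,gy)\,d(\nu\times\nu')\le\ep$, and then $\rho(g\nu,g\nu')\le\ep$.
\end{proof}

We let $G$ act on $\{0,1\}^G$ by $(gx)(s)=x(sg)$.

\begin{prop}\label{prop:example}
If $G$ is not amenable, then there is a subshift $X\subset\{0,1\}^G$ with $BP(X,G)=X^2$ which is not strongly proximal.
\end{prop}
\begin{proof}
A non-amenable group has a non-trivial minimal strongly proximal action on a compact Hausdorff space $Y$ \cite[Theorem~III.3.1]{G76}. Since $G$ is countable, we may pass to a factor and assume that $Y$ is metric. The space $Y$ has no isolated point, for otherwise it would be finite by minimality, and then trivial by proximality. So for each $k\in\N$ we can find $2^{k+1}$ pairwise disjoint finite $1/k$-dense subsets of $Y$. Enlarge them to pairwise disjoint open sets $O_{k,j}$, $1\le j\le 2^{k+1}$. For $a\in\Lambda=\prod_{k\ge1}\{1,\dotsc,2^{k+1}\}$ put
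\[C_a=Y\setminus\bigcup_{k\ge1}O_{k,a_k}.\]
Each $C_a$ is closed and nowhere dense, and $\{(a,\xi):\xi\in C_a\}$ is closed in $\Lambda\times Y$.

Call $(a,\xi)\in\Lambda\times Y$ a \emph{witness} for $x\in\{0,1\}^G$ if $s\xi\in C_a$ whenever $x(s)=1$. Let $X$ be the set of points which have a witness. It is the projection of a compact set, so it is closed. It is invariant, because $(a,g\xi)$ is then a witness for $gx$.

Let $x,x'\in X$ have witnesses $(a,\xi)$ and $(a',\xi')$, and let $r>0$. Choose a finite set $E\subset G$ such that points which agree on $E$ are at distance less than $r$. The set $D=\bigcup_{s\in E}s^{-1}(C_a\cup C_{a'})$ is closed and nowhere dense, and
\[d(gx,gx')\ge r\quad\Longrightarrow\quad g\xi\in D\ \text{ or }\ g\xi'\in D.\]
Take a continuous $\varphi\colon Y\to[0,1]$ which equals $1$ on $D$ and vanishes at some point. As $Y$ is minimal and strongly proximal, the orbit closure of any measure on $Y$ contains all point masses. So for $\ep>0$, Lemma~\ref{lem:minimax} gives $m\in M_f(G)$ with $m(\{g:gy\in D\})<\ep$ for all $y\in Y$. Taking $y=t\xi$ and $y=t\xi'$, we get $m(\{g:d(gtx,gtx')\ge r\})<2\ep$ for all $t\in G$. Hence $(x,x')$ is Banach proximal.

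Now fix $\xi\in Y$ and define $x_a\in X$ by $x_a(s)=1_{C_a}(s\xi)$. Let $\nu$ be the distribution of $x_a$ when the coordinates of $a$ are independent and uniform. A given point of $Y$ lies in $O_{k,a_k}$ with probability at most $2^{-k-1}$. Therefore
\[(g\nu)(\{x:x(e)=1\})=\nu(\{x:x(g)=1\})\ge\tfrac12\qquad\text{for all }g\in G.\]
So $\nu$ is not proximal to the point mass at the fixed point $0^G\in X$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sp}]
(1) This follows from Lemmas~\ref{lem:uniform} and~\ref{lem:dm}. It also gives the necessity in (2) and (3).

(3) If $BP(X,G)$ is of second category, it contains a pair whose orbit is dense in $X^2$. By Lemmas~\ref{lem:dm} and~\ref{lem:uniform} the system is strongly proximal.

(2) If $BP(X,G)=X^2$, the system is proximal. A minimal proximal system is weakly mixing \cite[Chapter~II]{G76}, so (3) applies. We recall the reason for weak mixing. Let $U_1,U_2,V_1,V_2$ be non-empty open sets. Write $X=\bigcup_{i=1}^nt_iU_2$ and pick $x_i\in t_iU_1$. By proximality and minimality, some $s\in G$ moves all the $x_i$ into $V_1$. For some $i$ the set $st_iU_2$ meets $V_2$, and $st_iU_1$ meets $V_1$.

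(4) One direction is Proposition~\ref{prop:example}. The other is known (compare \cite{LT,Ha}), and we include the short argument. Let $G$ be amenable and $BP(X,G)=X^2$. The support of an ergodic measure $\lambda$ on $X^2$ is an orbit closure, and $d$ and $d_m$ have the same integral with respect to $\lambda$. By Lemma~\ref{lem:dm} this integral is zero. Hence all invariant measures are carried by the diagonal. For any $\lambda\in M(X^2)$ the limit points of its F{\o}lner averages are invariant, so $\inf_g\int d(gx,gy)\,d\lambda=0$. Now apply Lemmas~\ref{lem:minimax} and~\ref{lem:uniform}.
\end{proof}

\section{The Pinsker factor of a partly revealed process}
From now on $G$ is infinite and amenable. Let $Z=[0,1]^G$, with the action $(gz)(s)=z(sg)$, the product Lebesgue measure $\zeta$ and the Borel $\sigma$-algebra $\cZ$. For a Borel set $B\subset Z$ put $N(z,B)=\{g:gz\in B\}$, and put $\zeta_B=\zeta(\,\cdot\,|B)$ if $\zeta(B)>0$.

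Let $(\Omega,P)$ be a measure-preserving system. Partitions and $\sigma$-algebras of $\Omega$ or $Z$ are also regarded as living on $\Omega\times Z$. For a partition $\alpha$ of $\Omega$ put
\[\alpha_B=\{A\times B:A\in\alpha\}\cup\{\Omega\times B^c\}.\]
Thus $(\alpha_B)^G$ reveals the $\alpha$-name of $\omega$ at the times in $N(z,B)$. By Fubini's theorem, an entropy conditioned on $\cZ$ is computed by fixing $z$ and then integrating. For example, if $\cF$ is a factor of $\Omega$ and $E$ is finite, then
\[H((\alpha_B)^E|\cF\vee\cZ)=\int H(\alpha^{E\cap N(z,B)}|\cF)\,d\zeta(z).\]
In particular $h(\alpha|\cF\vee\cZ)=h(\alpha|\cF)$.

The aim of this section is the following result. The idea of hiding a name on a sparse set of times comes from the study of tightness \cite{OW,Ho}. Here the set has to be uniformly sparse, and we have to control conditional distributions, so that the step can be repeated.

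\begin{prop}\label{prop:key}
Let $\cF$ be a saturated factor of $(\Omega,P)$, let $\alpha$ be a partition of $\Omega$, and let $0<\ep\le1$ and $\eta>0$. Then there is a Borel set $B\subset Z$ with $\zeta(B)>0$ such that
\begin{enumerate}
\item $BD^*(N(z,B))\le\ep$ for every $z\in Z$;
\item the factor $\cG=\Pi(\cF\vee\cZ\vee(\alpha_{B^c})^G)$ of $\Omega\times Z$ satisfies
\[\int\sum_{A\in\alpha}\bigl|(P\times\zeta)(A|\cG)-P(A|\cF)\bigr|\,d(P\times\zeta_B)\le\eta.\]
\end{enumerate}
\end{prop}

The proof needs three lemmas. The first, together with its proof by means of the centralizer, goes back to \cite{RW,GTW}.

\begin{lem}\label{lem:product}
If $\cF$ is saturated in $\Omega$, then $\cF\vee\cZ$ is saturated in $\Omega\times Z$.
\end{lem}
\begin{proof}
Let $\cA=\Pi(\cF\vee\cZ)$. The maps $\theta_t(\omega,z)=(\omega,z(t^{-1}\,\cdot\,))$, $t\in G$, preserve the measure and $\cF\vee\cZ$, and they commute with the action. So they preserve $\cA$. They act ergodically on the second coordinate.

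Let $f\in L^2(\cA)$ and $\varphi\in L^\infty(Z)$. The projection of $f\varphi$ onto the $\theta$-invariant functions is $u(\omega)=\int f(\omega,z)\varphi(z)\,d\zeta(z)$. It lies in the closed convex hull of the $\theta$-orbit of $f\varphi$, so it is $\cA$-measurable. An $\cA$-measurable partition $\beta$ of $\Omega$ satisfies $h(\beta|\cF)=h(\beta|\cF\vee\cZ)=0$. Hence $u$ is $\cF$-measurable. Letting $\varphi$ run through an orthonormal basis of $L^2(Z)$ made of bounded functions, we see that $f$ is $\cF\vee\cZ$-measurable.
\end{proof}

The second lemma is a random form of the uniform mixing theorem of Rudolph and Weiss \cite{RW}. For $0<p<1$ put $U_p=\{z:z(e)<p\}$ and $S_p(z)=\{g\ne e:z(g)<p\}$.

\begin{lem}\label{lem:perc}
Let $\cF$ be a saturated factor of $\Omega$ and let $\alpha$ be a partition of $\Omega$. Then
\[I(p):=\int H(\alpha|\cF\vee\alpha^{S_p(z)})\,d\zeta(z)\longrightarrow H(\alpha|\cF)\qquad\text{as }p\to0.\]
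\end{lem}
\begin{proof}
The factors $\cA_p=\cF\vee\cZ\vee(\alpha_{U_p})^G$ decrease as $p$ decreases. If a partition $\beta$ is measurable with respect to all of them, then for every $p$
\[h(\beta|\cF\vee\cZ)\le H(\alpha_{U_p}|\cF\vee\cZ)\le p\log\#\alpha.\]
So $\bigcap_p\cA_p=\cF\vee\cZ$ by Lemma~\ref{lem:product}. By the reverse martingale theorem, $H(\alpha|\cA_p)\to H(\alpha|\cF)$. It remains to note that
\[H(\alpha|\cA_p)\le H\bigl(\alpha\big|\cF\vee\cZ\vee(\alpha_{U_p})^{G\setminus\{e\}}\bigr)=I(p)\le H(\alpha|\cF).\qedhere\]
\end{proof}

The third lemma starts from the classical almost invariant sets of a Bernoulli shift and removes the places where they are visited too often.

\begin{lem}\label{lem:sparse}
Let $0<\ep\le1$ and $\tau>0$, and let $E\subset G$ be finite and non-empty. There is a Borel set $B\subset Z$ with $\zeta(B)\ge\ep/4$ such that $BD^*(N(z,B))\le\ep$ for all $z$, and
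\[\zeta(\{z:\ Ez\text{ meets both }B\text{ and }B^c\})<\tau.\]
\end{lem}
\begin{proof}
For a non-empty finite set $D\subset G$ let
\[B_0=\{z:\ z(s)\le(\ep/2)^{1/\#D}\text{ for all }s\in D\}.\]
Then $\zeta(B_0)=\ep/2$, the set $g^{-1}B_0$ depends only on the coordinates in $Dg$, and
\[\zeta(B_0\triangle g^{-1}B_0)=\ep\bigl(1-(\ep/2)^{\#(Dg\setminus D)/\#D}\bigr).\]
By amenability we can choose $D$ so that this is less than $\tau/(2\#E)$ for all $g\in E$.

Choose $n$ with $n\exp(-\ep^2n/2)<\min\{\ep/4,\tau/(2\#E)\}$. As $G$ is infinite, there is a set $F$ of $n$ elements such that the sets $Df$, $f\in F$, are pairwise disjoint. The events $f^{-1}B_0$, $f\in F$, are independent. By Hoeffding's inequality the set
\[V=\{z:\ \#(F\cap N(z,B_0))>\ep n\}\]
has measure at most $\exp(-\ep^2n/2)$. Put $B=B_0\setminus FV$.

Then $\zeta(B)\ge\ep/4$, and $\zeta(B_0\triangle g^{-1}B)<\tau/\#E$ for $g\in E$, which gives the last assertion. If $z\in V$, then $Fz$ misses $B$. So $\#(F\cap N(z,B))\le\ep n$ for every $z\in Z$. Applying this to all points $tz$, and taking $m$ uniform on $F$, we get $BD^*(N(z,B))\le\ep$.
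\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:key}]
Put $b=\eta^2/4$. By Lemma~\ref{lem:perc}, choose $p$ with $I(p)\ge H(\alpha|\cF)-b$. Choose $\tau>0$ with
\[\tau':=\tau(1+\log\#\alpha)\le pb\ep/4,\]
and then a finite set $E$ with $H(\alpha^E|\cF)/\#E\le h(\alpha|\cF)+\tau$. Let $B$ be given by Lemma~\ref{lem:sparse}. Then (1) holds, and $\tau'\le pb\,\zeta(B)$.

To prove (2) we work in $\Omega\times Z\times Z'$, where $(Z',\cZ')$ is a second copy of $(Z,\cZ)$. Regard $U_p$ as a subset of $Z'$, and put
\[\cF'=\cF\vee\cZ\vee\cZ',\qquad\beta=\alpha_{B^c},\qquad\gamma=\alpha_{B\times U_p}.\]

We first show that the hidden part and the revealed part of the process share little entropy. Outside a set of $z$ of measure less than $\tau$, the set $E\cap N(z,B)$ is empty or equal to $E$. So by \eqref{eq:inf},
\begin{align*}
h(\alpha_B|\cF')+h(\beta|\cF')
&\le\frac1{\#E}\int\bigl(H(\alpha^{E\cap N(z,B)}|\cF)+H(\alpha^{E\setminus N(z,B)}|\cF)\bigr)\,d\zeta(z)\\
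&\le\frac{H(\alpha^E|\cF)}{\#E}+\tau\log\#\alpha\le h(\alpha|\cF)+\tau'.
\end{align*}
Since $\alpha_B\vee\beta$ refines $\alpha$, we have $h(\alpha_B\vee\beta|\cF')\ge h(\alpha|\cF)$. Hence \eqref{eq:add} gives
\[h(\beta|\cF')-h(\beta|\cF'\vee(\alpha_B)^G)\le\tau'.\]
The partition $\gamma$ is $\cF'\vee\alpha_B$-measurable. Expanding $h(\beta\vee\gamma|\cF')$ in both ways by \eqref{eq:add}, we obtain
\begin{equation}\label{eq:mutual}
h(\gamma|\cF')-h(\gamma|\cF'\vee\beta^G)=h(\beta|\cF')-h(\beta|\cF'\vee\gamma^G)\le\tau'.
\end{equation}

Next we bound $h(\gamma|\cF')$ from below. Given $(z,z')$, the $\sigma$-algebra $\gamma^{G\setminus\{e\}}$ reveals the $\alpha$-name only at times in $S_p(z')$. The events $z\in B$ and $z'\in U_p$ and the random set $S_p(z')$ are independent. So by \eqref{eq:two},
\begin{equation}\label{eq:lower}
h(\gamma|\cF')\ge H(\gamma|\cF'\vee\gamma^{G\setminus\{e\}})\ge p\,\zeta(B)I(p).
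\end{equation}

Now $\cG\vee\cZ'\subset\Pi(\cF'\vee\beta^G)$. By \eqref{eq:two}, \eqref{eq:pi}, \eqref{eq:mutual} and \eqref{eq:lower},
\begin{align*}
pH(\alpha_B|\cG)=H(\gamma|\cG\vee\cZ')&\ge h(\gamma|\Pi(\cF'\vee\beta^G))=h(\gamma|\cF'\vee\beta^G)\\
&\ge p\,\zeta(B)I(p)-\tau'\ge p\,\zeta(B)\bigl(H(\alpha|\cF)-2b\bigr).
\end{align*}
Finally, replace $P\times\zeta$ by $P\times\zeta_B$. Since $\Omega\times B\in\cG$, conditional probabilities given $\cG$ do not change on $\Omega\times B$, and the entropy of $\alpha$ given $\cG$ becomes $H(\alpha_B|\cG)/\zeta(B)$. The conditional distribution of $\alpha$ given $\cF$ does not change either. So \eqref{eq:pinsker}, applied to $P\times\zeta_B$, bounds the integral in (2) by $\sqrt{4b}=\eta$.
\end{proof}

\section{The structure of Banach proximal cells}
In this section we fix a $G$-system $(X,G)$, an ergodic measure $\mu$ of positive (possibly infinite) entropy, and a thick set $\Gamma\subset G$. Let $\mu=\int\mu_x\,d\mu(x)$ be the disintegration over the Pinsker factor. For $\kappa\in M(X)$ we write $\kappa^n$ for the product measure on $X^n$. Put
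\[W_\delta=\{(x,y)\in X^2:\ d(x,y)>\delta\}.\]
As the entropy is positive, the measures $\mu_x$ are not almost all point masses. So we can fix $\delta>0$ with
\begin{equation}\label{eq:delta}
\int\mu_x^2(W_\delta)\,d\mu(x)>0.
\end{equation}

For an open set $W\subset X^n$, let $W^\Gamma$ be the $G_\delta$ set of those $y\in X^n$ with $gy\in W$ for infinitely many $g\in\Gamma$. For $\kappa\in M(X)$ and $n\ge2$, let $R_n(\kappa)$ be the intersection of the sets $W^\Gamma$ over all open $W\subset X^n$ with $\kappa^n(W)>0$. When $n=2$ we include $W_\delta^\Gamma$ in the intersection as well. Apart from $W_\delta$, it suffices to take $W$ from a countable base. So $R_n(\kappa)$ is a $G_\delta$ set, and $\{(\kappa,y):y\in R_n(\kappa)\}$ is Borel. Put
\[\cC=\{\kappa\in M(X):\ \kappa^n(R_n(\kappa))=1\text{ for all }n\ge2\}.\]
Every $\kappa\in\cC$ is non-atomic, since $W_\delta^\Gamma$ misses the diagonal. A point $x\in\supp\kappa$ is \emph{typical for $\kappa$} if
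\[\kappa^n(\{y\in X^n:\ (x,y)\in R_{n+1}(\kappa)\})=1\qquad\text{for all }n\ge1.\]
This is a Borel condition on $(\kappa,x)$. If $\kappa\in\cC$, then $\kappa$-almost every point is typical, by Fubini's theorem.

\begin{thm}\label{thm:cells}
For every $\eta>0$ there are a measurable map $x\mapsto\kappa_x\in M(X)$ and sets $J_\ep\subset G$ $(\ep>0)$ with $BD^*(J_\ep)=0$ such that
\begin{enumerate}
\item $\int\kappa_x\,d\mu(x)=\mu$ and $\int\rho(\kappa_x,\mu_x)\,d\mu(x)<\eta$;
\item for $\mu$-almost every $x$, we have $\kappa_x\in\cC$, the point $x$ is typical for $\kappa_x$, and $\supp\kappa_x\subset\supp\mu_x$;
\item for $\mu$-almost every $x$, we have $\diam(g\supp\kappa_x)<\ep$ for all $\ep>0$ and all $g\notin J_\ep$.
\end{enumerate}
\end{thm}

The measures $\kappa_x$ will be limits of conditional measures over saturated factors. The next lemma shows that such conditional measures belong to $\cC$. It is a form of the known fact that a system is mixing relative to its Pinsker factor (see \cite{RW,Liu}). The lemma after it will keep the limit in $\cC$.

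\begin{lem}\label{lem:inC}
Let $(\Omega,P)$ be an ergodic system, $\cF$ a saturated factor, and $\pi\colon\Omega\to X$ a measurable equivariant map. Let $\kappa=\kappa(\omega)$ be the conditional distribution of $\pi$ given $\cF$. If $\int\kappa^2(W_\delta)\,dP>0$, then $\kappa\in\cC$ almost surely.
\end{lem}
\begin{proof}
For every partition $\alpha$ we have $H(\alpha|\cF\vee g^{-1}\alpha)\to H(\alpha|\cF)$ as $g\to\infty$. Indeed, if the difference were at least $c>0$ for infinitely many $g$, then $S_p(z)$ would almost surely contain such a $g$. This would give $I(p)\le H(\alpha|\cF)-c$ for all $p$, contrary to Lemma~\ref{lem:perc}.

We have $\kappa(g\omega)=g\kappa(\omega)$, so $\lambda_n=\int\kappa^n\,dP$ is invariant. We claim that for Borel sets $V,V'\subset X^n$,
\begin{equation}\label{eq:mix}
\lim_{g\to\infty}\int\bigl|\kappa^n(V\cap g^{-1}V')-\kappa^n(V)\kappa^n(g^{-1}V')\bigr|\,dP=0.
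\end{equation}
For $n=1$, let $\alpha$ be generated by $A=\pi^{-1}V$ and $A'=\pi^{-1}V'$. The difference in \eqref{eq:mix} is the conditional expectation, given $\cF$, of
\[1_{g^{-1}A'}\cdot\bigl(P(A|\cF\vee g^{-1}\alpha)-P(A|\cF)\bigr).\]
So the claim follows from the first paragraph and \eqref{eq:pinsker}. For general $n$ it follows for product sets by multiplication, and then for their finite disjoint unions. It extends to all Borel sets by approximation in $\lambda_n$, which is uniform in $g$ because $\lambda_n$ is invariant.

Let $W\subset X^n$ be open. Taking $V=V'=GW$ in \eqref{eq:mix}, we see that $\kappa^n(GW)\in\{0,1\}$ almost surely. Let $E,F\subset G$ be finite, and choose $t$ with $Ft\subset\Gamma\setminus E$. Then $\bigcup_{g\in\Gamma\setminus E}g^{-1}W$ contains $t^{-1}F^{-1}W$, so its measure is at least $\lambda_n(F^{-1}W)$. Letting $F$ and then $E$ increase to $G$, we get $\lambda_n(W^\Gamma)=\lambda_n(GW)$. As $W^\Gamma\subset GW$, it follows that
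\[\kappa^n(W^\Gamma)=\kappa^n(GW)\in\{0,1\}\qquad\text{almost surely}.\]
So almost surely $\kappa^n(W^\Gamma)=1$ for all basic open sets $W$ with $\kappa^n(W)>0$. Finally, the function $\kappa^2(GW_\delta)$ is invariant and has positive integral. By ergodicity it equals $1$ almost surely.
\end{proof}

\begin{lem}\label{lem:polish}
The set $\fM=\{\Theta\in M(M(X)):\Theta(\cC)=1\}$ is a $G_\delta$ subset of $M(M(X))$. Hence its topology is given by a complete metric.
\end{lem}
\begin{proof}
The measure of an open set is a lower semicontinuous function of the measure. So the measures which give full mass to a fixed $G_\delta$ set form a $G_\delta$ set. Since $\kappa\mapsto\kappa^n$ is continuous, for open $W$ the set $\{\kappa:\kappa^n(W^\Gamma)=1\}$ is $G_\delta$, and so is its union with the closed set $\{\kappa:\kappa^n(W)=0\}$. The set $\cC$ is a countable intersection of sets of these two kinds. So $\cC$ is $G_\delta$, and therefore so is $\fM$.
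\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cells}]
Let $\rho^*$ be a complete compatible metric on $\fM$. Let $\hat\rho$ be the metric on $M(M(X))$ obtained from $\rho$ in the same way as $\rho$ was obtained from $d$. The $\hat\rho$-distance between the distributions of two random measures is at most the expectation of their $\rho$-distance.

\emph{The setting.} Let $\Omega_k=X\times Z^k$ and $P_k=\mu\times\zeta^k$. These systems are ergodic, because $Z$ is mixing. We shall construct saturated factors $\cF_k$ of $\Omega_k$ and Borel sets $B_k\subset Z$ of positive measure. For $k\ge1$, the factor $\cF_k$ will contain $\cF_{k-1}$ and the $\sigma$-algebra of the coordinate $z_k$. We use the following notation:
\begin{itemize}
\item $\kappa_k$ is the conditional distribution of $x$ given $\cF_k$, under $P_k$;
\item $q_k=\zeta(B_1)\dotsm\zeta(B_k)$ and $Q_k=\mu\times\zeta_{B_1}\times\dotsb\times\zeta_{B_k}$, so that $Q_k\le q_k^{-1}P_k$;
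\item $\Theta_k$ is the distribution of $\kappa_k$ under $Q_k$.
\end{itemize}
At each step we maintain
\begin{equation}\label{eq:ind}
\Theta_k\in\fM\qquad\text{and}\qquad\int\kappa^2(W_\delta)\,d\Theta_k(\kappa)>0.
\end{equation}
Since $Q_k\ll P_k$, the second condition implies the first by Lemma~\ref{lem:inC}. Let $\cF_0$ be the Pinsker factor of $\mu$, with $q_0=1$ and $Q_0=\mu$. Then $\kappa_0(x)=\mu_x$, and \eqref{eq:ind} holds by \eqref{eq:delta}.

\emph{The inductive step.} Let $k\ge1$. Choose $0<\eta_k<2^{-k}\eta$ so small that every $\Theta$ with $\hat\rho(\Theta,\Theta_{k-1})\le\eta_k$ satisfies $\int\kappa^2(W_\delta)\,d\Theta>0$, and also $\rho^*(\Theta,\Theta_{k-1})<2^{-k}$ if $\Theta\in\fM$. The first requirement can be met because the integral is lower semicontinuous in $\Theta$.

Take a Borel partition $\alpha_k$ of $X$ whose atoms have diameter less than $\min\{1/k,q_{k-1}\eta_k/4\}$. Apply Proposition~\ref{prop:key} to $\Omega_{k-1}$, $\cF_{k-1}$ and $\alpha_k$, with $1/k$ and $q_{k-1}\eta_k/2$ in place of $\ep$ and $\eta$. Call the resulting set $B_k$ and the resulting factor $\cF_k$. By \eqref{eq:rho},
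\begin{equation}\label{eq:step}
\int\rho(\kappa_k,\kappa_{k-1})\,dQ_k\le\frac1{q_{k-1}}\int\rho(\kappa_k,\kappa_{k-1})\,d(P_{k-1}\times\zeta_{B_k})\le\eta_k.
\end{equation}
Hence \eqref{eq:ind} holds for $k$, and $\rho^*(\Theta_k,\Theta_{k-1})<2^{-k}$.

For $g\in G$ and $A\in\alpha_k$, the event $\{gx\in A,\ gz_k\notin B_k\}$ belongs to $\cF_k$. So almost surely on this event $\kappa_k(g^{-1}A)=1$. Consequently, almost surely,
\begin{equation}\label{eq:diam}
\diam(g\supp\kappa_k)<1/k\qquad\text{for all }g\notin N(z_k,B_k).
\end{equation}

\emph{The limit.} Consider $X\times Z^{\N}$ with the measure $Q=\mu\times\prod_k\zeta_{B_k}$, and lift all $\cF_k$ and $\kappa_k$ to this space. The marginal $Q_k$ is obtained from $P_k$ by conditioning on a set in $\cF_k$. So $\kappa_k$ is the conditional distribution of $x$ given $\cF_k$ under $Q$ as well. By the martingale theorem, $\kappa_k$ converges $Q$-almost surely to the conditional distribution $\kappa_\infty$ of $x$ given $\cF_\infty=\bigvee_k\cF_k$. Thus $\Theta_k$ converges to the distribution of $\kappa_\infty$. But $(\Theta_k)$ is $\rho^*$-Cauchy, so its limit lies in $\fM$. We conclude that $\kappa_\infty\in\cC$ almost surely.

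Given $\cF_\infty$, the point $x$ has distribution $\kappa_\infty$. Hence $x$ is almost surely typical for $\kappa_\infty$. Also $x\in\supp\kappa_k$ almost surely, and $\kappa_k$ is $\cF_\infty$-measurable. So almost surely
\begin{equation}\label{eq:supp}
\supp\kappa_\infty\subset\supp\kappa_k\qquad\text{for all }k\ge0.
\end{equation}
The sequence $\mathbf z=(z_k)$ is $\cF_\infty$-measurable and independent of $x$. Therefore $\int\kappa_\infty(x,\mathbf z)\,d\mu(x)=\mu$ for almost every $\mathbf z$. Finally, $\int\rho(\kappa_\infty,\kappa_0)\,dQ<\eta$ by \eqref{eq:step}.

By Fubini's theorem we can fix $\mathbf z$ such that $\kappa_x=\kappa_\infty(x,\mathbf z)$ satisfies (1), and such that all the almost sure statements above hold for $\mu$-almost every $x$. This gives (2). Put
\[J_\ep=\bigcap_{k>1/\ep}N(z_k,B_k).\]
Since $BD^*(N(z_k,B_k))\le1/k$, we have $BD^*(J_\ep)=0$. Now (3) follows from \eqref{eq:diam} and \eqref{eq:supp}.
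\end{proof}

\begin{rem}
The sets $J_\ep$ do not depend on $x$. So if $X$ is a subshift, there is a single set $J\subset G$ with $BD^*(J)=0$ such that $\mu$-almost every point agrees outside $J$ with uncountably many points of $X$.
\end{rem}

\section{Banach scrambled sets}
We now apply the Mycielski theorem on the supports of the measures $\kappa_x$. Its use on the supports of conditional measures comes from \cite{BGKM}. The property \eqref{eq:KL} below is the strong form of Li--Yorke chaos obtained in \cite{KL07}. In part (3), countably many scrambled sets are merged as in \cite[Section~3]{MP13}.

\begin{thm}\label{thm:main}
Let $G$ be a countably infinite amenable group, $(X,G)$ a $G$-system, and $\mu$ an ergodic measure of positive entropy, with disintegration $(\mu_x)$ over the Pinsker factor. Then there is $\delta>0$ such that the following hold for every thick set $\Gamma\subset G$.
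\begin{enumerate}
\item $\mu$-almost every point belongs to a Cantor set $C$ which is uniformly Banach proximal and Banach $\delta$-scrambled along $\Gamma$. Moreover, for all distinct $y_1,\dotsc,y_n\in C$ and all $y_1',\dotsc,y_n'\in C$,
\begin{equation}\label{eq:KL}
\liminf_{g\to\infty,\ g\in\Gamma}\ \max_{1\le i\le n}d(gy_i,y_i')=0.
\end{equation}
\item Every Borel set of positive measure contains a Cantor set which is uniformly Banach proximal and Banach $\delta$-scrambled along $\Gamma$.
\item For $\mu$-almost every $x$, the set $\supp\mu_x$ has a dense Mycielski subset which contains $x$ and is Banach $\frac\delta2$-scrambled along $\Gamma$.
\end{enumerate}
\end{thm}
\begin{proof}
Take $\delta$ as in \eqref{eq:delta}. We use the following observation. If $x$ lies in the closure of a Mycielski set $S$, then $S\cup\{x\}$ contains a Cantor set through $x$. Indeed, choose Cantor sets $C_j\subset S$ within distance $1/j$ of $x$. Then $\{x\}\cup\bigcup_jC_j$ is compact, perfect and zero-dimensional.

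(1) Let $\kappa_x$ be given by Theorem~\ref{thm:cells}, and let $x$ satisfy parts (2) and (3) of that theorem. The set $K=\supp\kappa_x$ contains $x$ and is uniformly Banach proximal. It is perfect, since $\kappa_x$ is non-atomic. For each $n$, the set $\{y\in K^n:(x,y)\in R_{n+1}(\kappa_x)\}$ is $G_\delta$ and has full $\kappa_x^n$-measure, so it is dense in $K^n$. Let $S\subset K$ be given by Theorem~\ref{thm:myc}.

By the definition of $R_{n+1}(\kappa_x)$, formula \eqref{eq:KL} holds for distinct $y_i\in S\cup\{x\}$ and arbitrary $y_i'\in K$. The set $W_\delta^\Gamma\cap K^2$ is also a dense $G_\delta$ subset of $K^2$, so we may require that it contain all pairs of distinct points of $S$. It contains the pairs $(x,y)$ with $y\in S$, because $R_2(\kappa_x)\subset W_\delta^\Gamma$. Now take a Cantor set $C$ with $x\in C\subset S\cup\{x\}$.

(2) Let $\mu(A)>0$. Since $\int\kappa_x\,d\mu=\mu$, we can choose $x$ as above with $\kappa_x(A)>0$. Restrict $\kappa_x$ to a compact subset of $A$ of positive measure, and let $L$ be the support of this restriction. Then $L$ is a perfect subset of $A\cap\supp\kappa_x$, and $W_\delta^\Gamma\cap L^2$ is a dense $G_\delta$ subset of $L^2$. Apply Theorem~\ref{thm:myc}.

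(3) Apply Theorem~\ref{thm:cells} with $\eta=2^{-j}$ for each $j\in\N$, and call the resulting measures $\kappa_{x,j}$. For almost every $x$ we have $\sum_j\rho(\kappa_{x,j},\mu_x)<\infty$, and the sets $K_j=\supp\kappa_{x,j}$ are perfect, uniformly Banach proximal subsets of $\supp\mu_x$ which contain $x$. As $\kappa_{x,j}\to\mu_x$, their union is dense in $\supp\mu_x$. Any two points of the union are Banach proximal, since both are Banach proximal to $x$.

Let $Y$ be the topological disjoint union of the $K_j$, and let $\iota\colon Y\to X$ be the natural map. The set
\[R=\Bigl\{(v,u)\in X^2:\ \limsup_{g\to\infty,\ g\in\Gamma}d(gv,gu)\ge\delta/2\Bigr\}\]
is $G_\delta$. Every non-empty open subset of $K_j$ contains points $u,u'$ with $(u,u')\in W_\delta^\Gamma$. For any $v\in X$, the triangle inequality then gives $(v,u)\in R$ or $(v,u')\in R$. Hence
\[\{y\in Y:(x,\iota y)\in R\}\qquad\text{and}\qquad\{(y,y')\in Y^2:(\iota y,\iota y')\in R\}\]
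are dense $G_\delta$ sets. Let $S\subset Y$ be given by Theorem~\ref{thm:myc} for these two sets. As $R$ misses the diagonal, $\iota$ is injective on $S$. So $\iota(S)$ is a dense Mycielski subset of $\supp\mu_x$. By the observation above, so is $\iota(S)\cup\{x\}$, and this set is as required.
\end{proof}

\begin{cor}\label{cor:top}
Every action of a countably infinite amenable group, and every continuous map, on a compact metric space with positive topological entropy has a Cantor set which is uniformly Banach proximal and Banach $\delta$-scrambled for some $\delta>0$. Given an ergodic measure of positive entropy, the set can be chosen through almost every point, or inside any Borel set of positive measure.
\end{cor}
\begin{proof}
By the variational principle (see \cite[Chapter~9]{KL16} for groups) there is an ergodic measure $\mu$ of positive entropy. For group actions, apply Theorem~\ref{thm:main} with $\Gamma=G$.

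For a map $T$, consider the natural extension
\[\tilde X=\{(x_i)_{i\ge0}:\ Tx_{i+1}=x_i\},\qquad\tilde T(x_0,x_1,\dotsc)=(Tx_0,x_0,x_1,\dotsc),\]
with the metric $\tilde d(\tilde x,\tilde y)=\sum_{i\ge0}2^{-i-1}d(x_i,y_i)$. The measure $\mu$ lifts to an ergodic measure of the same entropy. Apply Theorem~\ref{thm:main} to it, with $G=\Z$ and $\Gamma=\N$. We have
\[d(T^nx_0,T^ny_0)\le2\tilde d(\tilde T^n\tilde x,\tilde T^n\tilde y),\qquad
\limsup_{n\to+\infty}\tilde d(\tilde T^n\tilde x,\tilde T^n\tilde y)\le\limsup_{n\to+\infty}d(T^nx_0,T^ny_0).\]
So the projection $\tilde x\mapsto x_0$ is injective on the Cantor sets given by the theorem, and their images have the required properties. Sets of positive measure pull back to sets of positive measure, and the image of a set of full measure contains a set of full measure.
\end{proof}

\begin{cor}
Let $G$ be a countably infinite amenable group. If a non-trivial $G$-system has an ergodic measure with full support and trivial Pinsker factor, then it has a dense Mycielski Banach $\delta$-scrambled set for some $\delta>0$.
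\end{cor}
\begin{proof}
The entropy is positive and $\mu_x=\mu$, so Theorem~\ref{thm:main}(3) applies.
\end{proof}

\begin{rem}
For the full shift, the dense Banach scrambled set of \cite{LT} is also invariant. This cannot be asked for in general, because a proximal pair $(x,Tx)$ forces a fixed point, and there are minimal systems of positive entropy.
\end{rem}

For a Banach proximal pair, the number of times of $\ep$-separation in an interval of length $n$ is $o(n)$, uniformly over the intervals. We end by showing that positive entropy gives no better bound. The example is a hierarchy of error-correcting codes, chosen by the Gilbert--Varshamov argument.

\begin{prop}
Let $r\colon\N\to[0,\infty)$ satisfy $r(n)/n\to0$. Then there is a homeomorphism $T$ of a compact metric space $(X,d)$, with positive topological entropy, which has the following property. If $(x,y)$ is proximal and not asymptotic in forward time, then for every sufficiently large $n$ there is an interval $I\subset\Z_+$ of length $n$ with
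\[\#\{i\in I:\ d(T^ix,T^iy)\ge1\}>r(n).\]
\end{prop}
\begin{proof}
Let $\psi(t)=-t\log t-(1-t)\log(1-t)$. Choose $c_k\in(0,\frac12)$ with $h:=\log2-\sum_{k\ge1}\psi(c_k)>0$. Choose integers $1=n_0<n_1<\dotsb$, each dividing the next, such that $r(n)<c_{k+1}n/2$ whenever $n\ge n_k$ and $k\ge1$.

Let $L_0=\{0,1\}$. Among the concatenations of $n_k/n_{k-1}$ words of $L_{k-1}$, let $L_k$ be a maximal family in which any two words differ in more than $c_kn_k$ places. A Hamming ball of radius $c_kn_k$ contains at most $\exp(n_k\psi(c_k))$ words. So by maximality
\[\frac{\log\#L_k}{n_k}\ge\frac{\log\#L_{k-1}}{n_{k-1}}-\psi(c_k),\]
and hence $\log\#L_k\ge hn_k$ for all $k$.

Let $\Lambda=\varprojlim\Z/n_k\Z$ be the odometer, and let $T(u,a)=(\sigma u,a+1)$ on $\{0,1\}^{\Z}\times\Lambda$, where $\sigma$ is the shift. Choose a compatible metric with $d((u,a),(v,b))\ge1$ whenever $u_0\ne v_0$. Put
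\[X_k=\{(u,a):\ u_i\dotsm u_{i+n_k-1}\in L_k\text{ whenever }i+a_k\equiv0\ (\mathrm{mod}\ n_k)\},\qquad X=\bigcap_kX_k.\]
The sets $X_k$ are closed, invariant and decreasing. Their projections to $\{0,1\}^{\Z}$ are subshifts of entropy at least $h$, so each has at least $e^{hn}$ words of every length $n$. By compactness the same holds for the projection of $X$. Thus $(X,T)$ has entropy at least $h$.

Let $(u,a),(v,b)\in X$ be proximal and not asymptotic. Then $a=b$, and $u_i\ne v_i$ for infinitely many $i>0$. Given $n\ge n_1$, take $k$ with $n_k\le n<n_{k+1}$. On some interval of $\Z_+$ of length $n_{k+1}$, the sequences $u$ and $v$ carry distinct words of $L_{k+1}$. So they differ in more than $c_{k+1}n_{k+1}$ places there. Cover this interval by at most $2n_{k+1}/n$ intervals of $\Z_+$ of length $n$. One of them contains more than $c_{k+1}n/2>r(n)$ of these places.
\end{proof}

\end{document}
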